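\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{graph}}

\title[Gromov width and Hofer distance]{Gromov width and Hofer distance for non-orientable Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hofer distance between two Hamiltonian isotopic closed
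Lagrangians of dimension at least two can be made arbitrarily small by changing
each of them inside an arbitrarily small ball. For surfaces, a Lagrangian
isotopy suffices. As a consequence, every Lagrangian surface of even Euler
characteristic has a local modification with arbitrarily small displacement
energy, and every Lagrangian surface in a Liouville manifold has one with
infinite Gromov width. The modifications are non-orientable, and the proofs use
only their Hamiltonian monodromy.
\end{abstract}

\maketitle

\section{Introduction}

Charette \cite{Cha2} established the uniruling conjecture of Barraud--Cornea
\cite{BC} for orientable Lagrangian surfaces. He deduced that the Gromov width
of a Lagrangian torus in a tame four-manifold is at most twice its displacement
energy. Some hypothesis is needed, since Dimitroglou Rizell \cite{Riz} had
constructed displaceable Lagrangians of infinite width, among them
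non-orientable surfaces. Here we show that this failure can be implanted in
\emph{any} Lagrangian by a change in an arbitrarily small ball, and that it
comes from a collapse of the Hofer distance itself.

Let $L$ be a closed connected Lagrangian in a symplectic manifold
$(M^{2n},\omega)$. A \emph{relative ball} of capacity $\pi r^2$ is a symplectic
embedding $e\colon B^{2n}(r)\to M$ of the closed ball such that
$e^{-1}(L)=B^{2n}(r)\cap\R^n$. The \emph{Gromov width} $w_G(L)$ is the supremum
of these capacities.

Writing $\|\phi\|$ for the Hofer norm of a Hamiltonian diffeomorphism, the
\emph{Hofer distance} and the \emph{displacement energy} are
\[
d_H(L,L')=\inf\{\|\phi\| \mid \phi(L)=L'\},\qquad
E(L)=\inf\{\|\phi\| \mid \phi(L)\cap L=\emptyset\},
\]
with $\inf\emptyset=\infty$. Uniruling in the sense of Barraud--Cornea implies
that a relative ball for $L$ which misses $L'$ has capacity at most
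$2d_H(L,L')$.

If $U\subset M$ is an open set meeting $L$, a \emph{modification of $L$ in $U$}
is a closed connected embedded Lagrangian $N$ with $N\setminus U=L\setminus U$.
Our main result is the following.

\begin{mainthm}\label{thm:A}
Let $L_0,L_1$ be closed connected Lagrangians in a symplectic manifold of
dimension $2n\geq4$. Assume either that they are Hamiltonian isotopic, or that
$n=2$ and they are Lagrangian isotopic. Then for all open sets $U_i$ meeting
$L_i$ and every $\eps>0$, there are modifications $N_i$ of $L_i$ in $U_i$ which
are Hamiltonian isotopic and satisfy
\[
d_H(N_0,N_1)<\eps .
\]
\end{mainthm}

The topology of the modifications is controlled. They are made by inserting $k$
copies of one local model, which we call a \emph{vortex ring}. One can take
$k=1$ in the first case and $k=b_1(L_0)+1$ in the second. For surfaces, each
ring adds eight cross-caps.

If $L_0\neq L_1$, we can take $U_0$ and $U_1$ away from a relative ball for
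$L_0$ that misses $L_1$. The Barraud--Cornea inequality then fails for
$(N_0,N_1)$ by as large a factor as we like. In the setting of \cite{Cha2} we
obtain more. By a Liouville manifold we mean an exact symplectic manifold whose
Liouville flow exists for all positive times, such as $\R^4$ or a cotangent
bundle.

\begin{mainthm}\label{thm:B}
Let $L$ be a closed connected Lagrangian surface in a symplectic four-manifold
$M$, let $U$ be an open set meeting $L$, and let $\eps>0$ and $c<w_G(L)$.
\begin{enumerate}
\item If $\chi(L)$ is even, there is a modification $N$ of $L$ in $U$ with
$E(N)<\eps$ and $w_G(N)>c$.
\item If $M$ is a Liouville manifold, there is a modification $N$ of $L$ in $U$
with $w_G(N)=\infty$. When $\chi(L)$ is even, one can require in addition that
$E(N)<\eps$.
\end{enumerate}
\end{mainthm}

The parity condition is necessary when $U$ is a ball, because $\chi(L)$ is
congruent to the mod $2$ self-intersection number of $L$. No other obstruction
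to displacement survives. For example, the Clifford torus in $\CP^2$ and the
zero section of $T^*S^2$ both become displaceable with arbitrarily small
energy.

By Dimitroglou Rizell--Goodman--Ivrii \cite{DGI}, any two Lagrangian tori in
$\R^4$, in $\CP^2$, or in the monotone $S^2\times S^2$ are Lagrangian isotopic.
Theorem~\ref{thm:A} therefore applies to every such pair. In particular, the
differences between the exotic tori of Chekanov \cite{Che1} and Vianna
\cite{Via} are erased by local modifications. This is reminiscent of the
stabilization theorem of Fuchs--Tabachnikov \cite{FT} for Legendrian knots.

The construction also answers the Lagrangian flux question of Ono \cite{Ono}
negatively in all four-manifolds. In higher dimensions, this follows from
Chekanov's work \cite{Che1} on product tori.

\begin{cor}\label{cor:flux}
Every symplectic four-manifold contains a closed Lagrangian surface whose
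Hamiltonian orbit is not closed in the $C^\infty$-topology.
\end{cor}

Upper bounds for the width are known for monotone Lagrangians \cite{Cha1} and
under curvature assumptions \cite{BM}. On the flexible side, the closest earlier
work is \cite{Riz}. Its examples are particular Lagrangians in $\C^n$, built
from exact caps \cite{EM,EEMS,Lin}. After rescaling, they already exclude an
inequality $w_G\leq CE$ valid for all Lagrangians in a given manifold. The new
point of Theorems~\ref{thm:A} and~\ref{thm:B} is that the Lagrangian and the
isotopy are arbitrary, while the change is local.

Theorem~\ref{thm:A} should also be compared with Chekanov's theorems
\cite{Che2,Che3}. In a tame manifold, $E(N)$ is positive and $d_H$ is
non-degenerate for each fixed $N$, so the modifications must depend on $\eps$.
Actual degeneracy occurs for non-Lagrangian submanifolds \cite{LS,Ush}.

Our starting point is an idea of Chekanov \cite{Che1}: Hamiltonian monodromy can
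make non-exact deformations of a Lagrangian Hamiltonian isotopic to each other.
It was used by Bro\'ci\'c--Shelukhin \cite{BS}, and flux and monodromy are
studied together by Brendel--Chass\'e--Leclercq \cite{BCL}. We produce such
monodromy locally, and relative to a finite set.

To state this, let $L$ be a closed connected manifold and $D\subset L$ the
interior of a smooth closed ball. A \emph{modification of the zero section over
$D$} is a closed connected Lagrangian $N\subset T^*L$ which coincides with the
zero section outside a compact subset of $T^*D$. Let $Z\subset L\setminus\bar D$
be finite, possibly empty. We say that $a\in H^1(L,Z;\R)$ is a \emph{period of
$N$ relative to $Z$} if translating $N$ by a closed form of class $a$ which
vanishes near $Z$ can be achieved by a Hamiltonian isotopy supported in
$T^*(L\setminus Z)$. The zero section has no non-zero periods.

\begin{prop}\label{prop:periods}
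Let $\dim L=n\geq 2$, let $Z_1,\dots,Z_m$ be finite subsets of
$L\setminus\bar D$, and let $a_j\in H^1(L,Z_j;\R)$. If $n\geq3$, assume that
each $a_j$ maps to zero in $H^1(L;\R)$. Then there is a modification $N$ of the
zero section over $D$ such that each $a_j$ is a period of $N$ relative to $Z_j$.

If the values of the $a_j$ on integral relative cycles all lie in the $\Q$-span
of $k$ real numbers, then $k$ vortex rings suffice.
\end{prop}

This is proved in \S\ref{sec:rings}. In \S\ref{sec:hofer} we show that relative
periods keep the Hofer distance from $N$ to its large translates bounded, and we
deduce Theorem~\ref{thm:A} by rescaling. That step exploits the conjugation
invariance of the Hofer norm, a classical device for which see
Eliashberg--Polterovich \cite{EP}. Theorem~\ref{thm:B} and
Corollary~\ref{cor:flux} are proved in \S\ref{sec:width}.

\begin{rem}
All our modifications are non-orientable. For tori in tame four-manifolds, this
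is forced by \cite{Cha2}. We do not treat non-exact isotopies when $n\geq3$. The
method says nothing about surfaces of small genus, and we do not know whether
Charette's inequality holds for Klein bottles.
\end{rem}

\section{Vortex rings and the proof of Proposition \ref{prop:periods}}
\label{sec:rings}

\subsection{Preliminaries}
Lagrangians are embedded, and they are closed and connected unless we say
otherwise. Hamiltonians have compact support, $\omega(X_H,\cdot)=-dH$, and the
Hofer norm is defined by $\int_0^1(\max H_t-\min H_t)\,dt$. We use the Weinstein
neighborhood theorem, also in smooth families; see \cite{MS}.

A Lagrangian isotopy $j_t\colon N\to M$ defines closed forms
$\omega(\partial_tj_t,dj_t(\cdot))$ on $N$. The integral in $t$ of their
cohomology classes is the \emph{flux}. The isotopy is \emph{exact} if these
forms equal $-dh_t$, and we then call the $h_t$ \emph{generating functions}. Any
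Hamiltonian with $H_t\circ j_t=h_t$ carries $j_0(N)$ to $j_t(N)$. We may choose
$H_t$ with support close to $j_t(\operatorname{supp}h_t)$ and with
$\max|H_t|=\max|h_t|$. Hence
\begin{equation}\label{eq:cutoff}
d_H(j_0(N),j_1(N))\leq 2\int_0^1\max|h_t|\,dt .
\end{equation}
If $\omega=d\lambda$, the isotopy is exact precisely when $[j_t^*\lambda]$ is
constant.

Let $\pi\colon T^*L\to L$ be the projection and $\lambda=p\,dq$. We identify $L$
with the zero section, fix a metric on $L$, and put $W_r=\{|p|<r\}$. For a
closed $1$-form $\xi$ and $s>0$, set
\[
\tau_\xi(q,p)=(q,p+\xi_q),\qquad \sigma_s(q,p)=(q,sp).
\]
Then $\tau_\xi^*\lambda=\lambda+\pi^*\xi$, $\sigma_s^*\lambda=s\lambda$ and
$\sigma_s\tau_\xi=\tau_{s\xi}\sigma_s$. The flow $\tau_{t\,dh}$ is generated by
$-h\circ\pi$. Conjugation by $\sigma_s$ replaces a Hamiltonian $H$ by
$sH\circ\sigma_s^{-1}$, so it multiplies Hofer norms by $s$. For a Lagrangian
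$N\subset T^*L$ and $u\in\N$, we write
\[
N^u=\sigma_{1/u}(N).
\]

Let $Z\subset L$ be finite. A closed form defines a class in $H^1(L,Z;\R)$ by
integration over loops and over paths with endpoints in $Z$. Every class has a
representative $\xi$ vanishing near $Z$, and two such representatives differ by
$dh$ with $h$ vanishing near $Z$. Thus $[\xi]$ is a period of $N$ relative to
$Z$ when $\tau_\xi(N)=\phi_1(N)$ for a Hamiltonian isotopy $\phi_t$ with compact
support in $T^*(L\setminus Z)$, and this does not depend on the choice of $\xi$.
Conjugation by translations preserves the class of such isotopies. It follows
that the periods form a subgroup of $H^1(L,Z;\R)$.

\subsection{The local model}
We use the following form of Lagrangian surgery \cite{Pol}. Let $(x(t),y(t))$ be
an embedded curve in the half-plane $y>0$ which coincides with the two rays
$x=\pm y$ outside a small neighborhood of the origin. Then
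\begin{equation}\label{eq:neck}
\{(q,p)=(x(t)v,\,y(t)v)\mid t\in\R,\ v\in S^1\}\subset T^*\R^2
\end{equation}
is an embedded Lagrangian cylinder. It agrees with the union of the planes
$q=\pm p$ away from the origin, and it misses the zero section. In a Darboux
chart, it can be used to resolve any transverse double point of a Lagrangian
surface.

The next lemma is a version of Givental's construction \cite{Giv} of
non-orientable Lagrangians.

\begin{lem}\label{lem:knot}
There is a Lagrangian torus $T\subset T^*\R^2$ which meets the zero section
transversally in exactly two points. Resolving them gives a connected
non-orientable Lagrangian surface $K\cong\R^2\#4\RP^2$ which equals the zero
section outside a compact set.
\end{lem}

\begin{proof}
In $\C^2$, the torus $\{|z_1|=|z_2|=1\}$ meets the Lagrangian plane
$\{z_2=\bar z_1+1\}$ transversally, at the two points with
$z_1=e^{\pm2\pi i/3}$. An affine symplectomorphism identifies this plane with
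the zero section of $T^*\R^2$. The two surgeries give a connected surface with
$\chi(K)=1+0-4=-3$.

Let $v\neq0$ be a constant vertical vector. For $t>0$, the translate $K+tv$
misses $K$ outside a compact set, and for large $t$ it misses $K$ altogether. If
$K$ were orientable, the Euler number of its normal bundle relative to $v$ would
therefore vanish. But the normal bundle is $T^*K$, and this relative Euler
number is $\pm(\chi(K)-1)\neq0$.
\end{proof}

Let $\Delta\subset\R^2$ be the closed unit disc. After rescaling the base, $K$
is the zero section outside a compact subset of
$T^*(\operatorname{int}\Delta)$. Put $K_0=K\cap\pi^{-1}(\Delta)$. This is a
compact non-orientable surface with boundary $\partial\Delta$, so
$H^2(K_0,\partial K_0;\R)=0$. Consequently
\begin{equation}\label{eq:onto}
H^1(K_0;\R)\longrightarrow H^1(\partial\Delta;\R)\quad\text{is onto.}
\end{equation}
This is the only place where the construction needs non-orientability.

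Now consider the tube
\[
R=\{((2+x)v,\,y)\in\R^{n-1}\times\R\mid (x,y)\in\Delta,\ v\in S^{n-2}\}
\cong\Delta\times S^{n-2}.
\]
To insert a \emph{vortex ring} is to replace the zero section over $R$ by
\[
K_0\times S^{n-2}\subset T^*\Delta\times T^*S^{n-2}.
\]
The circles $\partial\Delta\times\{v\}$ are the \emph{meridians} of the ring.
For $n=2$, the tube consists of two discs, and the operation is the connected
sum with eight copies of $\RP^2$.

The unit disc in $\R^{n-1}\times\{0\}$ is properly embedded in
$\R^n\setminus\operatorname{int}R$, and it meets each meridian once. Its
Poincar\'e dual is a compactly supported closed $1$-form whose class on
$\partial R$ is pulled back from a generator of $H^1(\partial\Delta;\Z)$. By
\eqref{eq:onto}, this form extends to a closed form over $K_0\times S^{n-2}$.

Fix real numbers $\rho_1,\dots,\rho_k$. Insert $k$ rings, using disjoint
coordinate balls in $D$, and call the resulting Lagrangian $S\subset T^*L$. A
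linear combination of the forms just constructed gives a closed form $\eta$ on
$S$ with the following properties: it is supported over $D$, and its integral
over a suitably oriented meridian of the $i$-th ring is $\rho_i$.

Fix a Weinstein neighborhood of $S$, and write $S(\theta)$ for the graph of a
small closed form $\theta$ on $S$. For small $s>0$, the Lagrangian $S(s\eta)$ is
a modification of the zero section over $D$. We will take $N=S(s\eta)$.

\subsection{Periods from monodromy}
Let $Z\subset L\setminus\bar D$ be finite. Call a diffeomorphism $g$ of $L$
\emph{admissible} if it is the identity near all the tubes, and if it is
isotopic to the identity through diffeomorphisms which are the identity on a
fixed neighborhood of $Z$. The isotopy is allowed to move the tubes. The
cotangent lift of an admissible $g$ preserves $S$, so it induces a
diffeomorphism $\psi$ of $S$.

\begin{lem}\label{lem:mono}
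Let $g$ be admissible, and suppose that $[\psi^*\eta-\eta]=\pi^*b$ in
$H^1(S,Z;\R)$ for some $b\in H^1(L,Z;\R)$. Then for all small $s>0$, the class
$sb$ is a period of $S(s\eta)$ relative to $Z$.
\end{lem}

\begin{proof}
Let $\Phi$ be the cotangent lift of $g^{-1}$. It preserves $\lambda$ and
restricts to $\psi^{-1}$ on $S$. After a cut-off far from the zero section, it
is generated by a Hamiltonian with compact support in $T^*(L\setminus Z)$.
Represent $b$ by a form $\xi$ vanishing near $Z$.

For small $s$, the Lagrangians $\Phi(S(s\eta))$ and $\tau_{s\xi}(S(s\eta))$ are
$C^1$-close to $S$. They are therefore graphs $S(\theta_1)$ and $S(\theta_2)$,
where the closed forms $\theta_i$ vanish on a fixed neighborhood of $Z$.

We compare their classes. Put $\ell=[\lambda|_S]\in H^1(S,Z;\R)$, and note that
$\psi^*\ell=\ell$. If $\theta$ vanishes near $Z$, then the restriction of
$\lambda$ to $S(\theta)$ has class $\ell+[\theta]$, by Stokes' theorem. Let
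$j_s\colon S\to S(s\eta)$ be the graph parametrization. The maps
$\Phi\circ j_s\circ\psi$ and $\tau_{s\xi}\circ j_s$ parametrize our two
Lagrangians, are close to the inclusion of $S$, and equal it near $Z$. Pulling
back $\lambda$ gives
\[
\ell+[\theta_1]=\psi^*(\ell+s[\eta])=\ell+s[\psi^*\eta],\qquad
\ell+[\theta_2]=\ell+s[\eta]+s\pi^*b .
\]
By hypothesis these classes are equal. Hence $\theta_2-\theta_1=dh$ with $h$
vanishing near $Z$. The isotopy $S(\theta_1+t\,dh)$ is then induced by a
Hamiltonian supported in $T^*(L\setminus Z)$. Composing it with $\Phi$ proves
the lemma.
\end{proof}

\begin{lem}\label{lem:push}
Fix $i\in\{1,\dots,k\}$. Let $G$ be the kernel of $H^1(L,Z;\Z)\to H^1(L;\Z)$ if
$n\geq3$, and let $G=H^1(L,Z;\Z)$ if $n=2$. Then $G$ has a finite set of
generators $b$ such that each is realized by an admissible $g$ with
\[
[\psi^*\eta-\eta]=\pm\rho_i\,\pi^*b \quad\text{in } H^1(S,Z;\R).
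\]
\end{lem}

\begin{proof}
Suppose first that $n\geq3$. The group $G$ is generated by the classes $[dh_z]$
for $z\in Z$, where $h_z$ equals $1$ near $z$ and $0$ near the other points of
$Z$. Choose a chart $B\cong\R^n$ which contains $\bar D$ and $z$, and no other
point of $Z$. Choose a loop $\gamma(t)$ based at $z$, in the complement of the
tubes in $B$, which runs once around a meridian of the $i$-th ring. Then
$\int_\gamma\eta=\rho_i$.

By isotopy extension, there is an isotopy $\mu_t$ with compact support in the
complement of the tubes in $B$ which equals the translation by $\gamma(t)-z$
near $z$. Let $\beta$ be a cut-off function on $B$, equal to $1$ on a large
ball, and let $\nu_t$ be the time-one map of the vector field
$\beta\cdot(\gamma(t)-z)$. Near $z$ the map $\nu_t$ is the same translation, and
$\nu_0=\nu_1=\mathrm{id}$. The isotopy $\nu_t^{-1}\mu_t$ shows that $g=\mu_1$ is
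admissible.

Since $\mu_t$ is supported away from the tubes, it induces an isotopy $\psi_t$
of $S$ from the identity to $\psi$. Thus $\psi^*\eta-\eta=d\kappa$, where
$\kappa(x)$ is the integral of $\eta$ along $t\mapsto\psi_t(x)$. We have
$\kappa(z)=\rho_i$, and $\kappa$ vanishes at the other points of $Z$. Hence
$[d\kappa]=\rho_i\pi^*[dh_z]$.

Now let $n=2$. Every class in $H^1(L,Z;\Z)$ is given by a smooth map
$(L,Z)\to(S^1,1)$. Taking the preimage of a regular value other than $1$, we see
that the group is generated by duals of co-oriented simple closed curves in
$L\setminus Z$. Fix such a curve. After an isotopy in $L\setminus Z$, it is the
core of an annulus
\[
A=\R/\Z\times[-2,2]\subset L\setminus Z
\]
with coordinates $(x,y)$, such that one of the two discs of the $i$-th ring lies
in $\{|y|<1\}$ and all the other discs of all the rings miss $A$.

Let $\beta(y)$ equal $1$ near $[-1,1]$ and $0$ near $\pm2$, and extend it by
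zero to $L$. The time-one map $g$ of the flow
$(x,y)\mapsto(x+t\beta(y),y)$ is admissible. It is supported in the two bands
$A_\pm=\{1\leq\pm y\leq2\}$, over which $S$ is the zero section.

On $A_\pm$, write $\eta=P_\pm\,dx+d\kappa_\pm$ with constants $P_\pm$. There we
have
\[
\psi^*\eta-\eta=P_\pm\,d\beta+d(\kappa_\pm\circ g-\kappa_\pm),
\]
and the function $\kappa_\pm\circ g-\kappa_\pm$ vanishes near $\partial A_\pm$.
Let $\xi$ be the form equal to $d\beta$ on $A_-$ and to zero elsewhere. It is
dual to the core of $A$, up to sign. On $A_+$ we have $d\beta=d\beta-\xi$, and
the form $d\beta-\xi$ vanishes outside $A_+$. Since $\beta$ vanishes on $Z$, we
get
\[
[\psi^*\eta-\eta]=(P_--P_+)\,\pi^*[\xi].
\]
Stokes' theorem, applied to $\{|y|\leq1\}$ with the disc removed, gives
$P_--P_+=\pm\rho_i$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:periods}.}
Choose $\rho_1,\dots,\rho_k$ whose $\Q$-span contains the values of all the
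$a_j$, and construct $S$ and $\eta$ as above. Let $G_j$ be the group of
Lemma~\ref{lem:push} for $Z=Z_j$. For every sufficiently divisible positive
integer $l$, we have
\[
a_j\in\sum_{i=1}^k\frac{\rho_i}{l}\,G_j\qquad(j=1,\dots,m).
\]
Lemma~\ref{lem:push} provides finitely many admissible diffeomorphisms for each
pair $(i,j)$. If $l$ is also large, Lemma~\ref{lem:mono} applies to all of them
with $s=1/l$. Since periods form a group, each $a_j$ is a period of
$N=S(\eta/l)$ relative to $Z_j$. \qed

\section{A bound on the Hofer distance and the proof of Theorem \ref{thm:A}}
\label{sec:hofer}

The Hofer distance between two transverse Lagrangians does not change when one
of them moves, as long as the actions of the intersection points stay fixed.

\begin{lem}\label{lem:pair}
Let $N\subset M$ be a Lagrangian, and let $\Lambda_t$ be an exact Lagrangian
isotopy which is transverse to $N$ for all $t$. Suppose that it has generating
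functions $h_t$ which vanish on $\Lambda_t\cap N$. Then
$d_H(N,\Lambda_0)=d_H(N,\Lambda_1)$.
\end{lem}

\begin{proof}
The submanifolds $[0,1]\times N$ and $\bigcup_t\{t\}\times\Lambda_t$ of
$[0,1]\times M$ are transverse. Near a point of their intersection, there are
coordinates $(t,x,y)$ in which they are $\{y=0\}$ and $\{x=0\}$, respectively.
The function $(t,x,y)\mapsto h_t(0,y)$ vanishes on the first and equals $h_t$ on
the second. A partition of unity gives a Hamiltonian $H_t$ with $H_t|_N=0$ and
$H_t|_{\Lambda_t}=h_t$. Its time-one map $\phi$ satisfies $\phi(N)=N$ and
$\phi(\Lambda_0)=\Lambda_1$. The claim follows from the conjugation invariance
of the Hofer norm.
\end{proof}

\begin{prop}\label{prop:bound}
Let $N$ be a modification of the zero section over $D$. Let $\zeta$ be a closed
form whose zeros are non-degenerate and form a set $Z\subset L\setminus\bar D$.
Assume that $[\zeta]\in H^1(L,Z;\R)$ is a period of $N$ relative to $Z$. If
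$\Psi\colon W_r\to M$ is a symplectic embedding with $r>\max|\zeta|$, then there
is a constant $C$ such that, for all large $u\in\N$,
\[
d_H\bigl(\Psi(N^u),\,\Psi(\tau_\zeta N^u)\bigr)\leq C/u .
\]
\end{prop}

\begin{proof}
Write $\zeta=\xi+dh$, where $\xi$ vanishes near $Z$ and $h|_Z=0$. By assumption,
there is a Hamiltonian isotopy $\phi_t$, supported in $T^*(L\setminus Z)$, with
$\phi_1(N)=\tau_\xi(N)$. Set
\[
\Lambda_t=\tau_{t\,dh}\,\phi_t(N),\qquad t\in[0,1].
\]
This is an exact isotopy from $N$ to $\tau_\zeta(N)$. There is a neighborhood
$V$ of $Z$ over which $N$ is the zero section, $\Lambda_t$ is the graph of
$t\zeta$, and the generating function is $-h\circ\pi$. In particular, the
generating function vanishes at the points over $Z$.

Choose $c$ such that $N$ and all the $\Lambda_t$ lie in $W_c$. Choose an integer
$u_0\geq1$ with $u_0|\zeta|>2c$ outside $V$. For an integer $v\geq u_0$,
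consider the exact isotopy $\tau_{v\zeta}(\Lambda_t)$, which runs from
$\tau_{v\zeta}(N)$ to $\tau_{(v+1)\zeta}(N)$. It can meet $N$ only over $V$,
where it is the graph of $(v+t)\zeta$. So it meets $N$ transversally and exactly
in $Z$, and its generating functions vanish there.

Let $u$ be so large that $\max|\zeta|+c/u<r$. For $u_0\leq v<u$, the rescaled
isotopies $\sigma_{1/u}\tau_{v\zeta}(\Lambda_t)$ lie in $W_r$. We transport them
to $M$ by $\Psi$ and apply Lemma~\ref{lem:pair} to each. Since
$\sigma_{1/u}\tau_{u\zeta}(N)=\tau_\zeta(N^u)$, this gives
\[
d_H\bigl(\Psi(N^u),\,\Psi(\tau_\zeta N^u)\bigr)
=d_H\bigl(\Psi(\sigma_{1/u}N),\,\Psi(\sigma_{1/u}\tau_{u_0\zeta}N)\bigr).
\]

Finally, there is a fixed compactly supported Hamiltonian isotopy of $T^*L$
taking $N$ to $\tau_{u_0\zeta}(N)$. Let $C$ be its Hofer length. For large $u$,
its conjugate by $\sigma_{1/u}$ is supported in $W_r$, and it has length $C/u$.
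This bounds the right-hand side.
\end{proof}

\begin{rem}
Take $M=T^*L$, $r=\infty$ and $\Psi=\mathrm{id}$, and undo the rescaling. We see
that $d_H(N,\tau_{u\zeta}N)\leq C$ for all large $u\in\N$. If $L=T^2$ and
$\zeta$ has no zeros, these translates leave every compact set. Any Hamiltonian
diffeomorphism $\phi$ then fixes one of them, and so $d_H(N,\phi(N))\leq2C$.
Thus the zero section of $T^*T^2$ has local modifications $N^u$ whose entire
Hamiltonian orbit has arbitrarily small Hofer diameter.
\end{rem}

\noindent\textbf{Proof of Theorem \ref{thm:A}.}
Let $\iota_t\colon L\to M$ be a Lagrangian isotopy from $L_0$ to $L_1$, exact in
the first case of the theorem. After composing with an isotopy of $L$, there is
a point $x\in L$ with $\iota_0(x)\in U_0$ and $\iota_1(x)\in U_1$. Extend
$\iota_t$ to a smooth family of symplectic embeddings $\Psi_t\colon W_r\to M$.
Let $F(t)\in H^1(L;\R)$ be the flux on $[0,t]$. In the first case, $F\equiv0$.

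\emph{Step 1: graphical pieces.}
Choose $0=t_0<\dots<t_m=1$ such that, for $t\in[t_j,t_{j+1}]$,
\[
\Psi_t(L)=\Psi_{t_j}(\gr\zeta_{j,t}),\qquad |\zeta_{j,t}|<r/2 .
\]
The closed form $\zeta_{j,t}$ has class $F(t)-F(t_j)$. Put
$\zeta_j=\zeta_{j,t_{j+1}}$.

In the second case, we replace $\Psi_t$ by $\Psi_t\circ\tau_{\beta_t}$, for
small closed forms $\beta_t$ with $\beta_0=\beta_1=0$, and shrink $r$ slightly.
In this way we arrange that $F(t_j)$ is rational for $0<j<m$. The conditions
above are open, so they persist.

Let $\mathcal V\subset\R$ be the $\Q$-span of $1$ and of the values of $F(1)$ on
$H_1(L;\Z)$. Its dimension is $1$ in the first case and at most $b_1(L)+1$ in
the second. The integrals of the $\zeta_j$ over loops lie in $\mathcal V$.

\emph{Step 2: perturbation.}
Choose $C^1$-small functions $h_j$ such that $\zeta_j'=\zeta_j+dh_j$ has only
non-degenerate zeros, and let $Z_j$ be the set of these zeros. Next add to $h_j$
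a $C^1$-small function which is locally constant near $Z_j$. This does not
change $Z_j$, and it lets us make the integral of $\zeta'_j$ rational along
chosen paths from one zero to each of the others. Then
$[\zeta_j']\in H^1(L,Z_j;\R)$ takes values in $\mathcal V$. We can do all this
with
\[
|dh_j|<r/4,\qquad 2\sum_j\max|h_j|<\eps/2 .
\]

\emph{Step 3: the modifications.}
Choose a small ball $D$ near $x$ whose closure misses every $Z_j$, and such that
$\iota_i(\bar D)\subset U_i$ for $i=0,1$. By Proposition~\ref{prop:periods},
there is a modification $N$ of the zero section over $D$, with
$\dim_\Q\mathcal V$ rings, for which each $[\zeta_j']$ is a period relative to
$Z_j$. For large $u$, the Lagrangians
\[
N_0=\Psi_0(N^u),\qquad N_1=\Psi_1(N^u)
\]
are modifications of $L_0$ in $U_0$ and of $L_1$ in $U_1$.

\emph{Step 4: the estimate.}
We pass from $\Psi_{t_j}(N^u)$ to $\Psi_{t_{j+1}}(N^u)$ in three moves. The
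constants $C$ below do not depend on $u$. Proposition~\ref{prop:bound} gives
\[
d_H\bigl(\Psi_{t_j}(N^u),\,\Psi_{t_j}(\tau_{\zeta_j'}N^u)\bigr)\leq C/u,
\]
and \eqref{eq:cutoff} gives
\[
d_H\bigl(\Psi_{t_j}(\tau_{\zeta_j'}N^u),\,\Psi_{t_j}(\tau_{\zeta_j}N^u)\bigr)
\leq2\max|h_j| .
\]
For the third move, consider
\[
\Theta_t=\tau_{-\zeta_{j,t}}\circ\Psi_{t_j}^{-1}\circ\Psi_t,
\qquad t\in[t_j,t_{j+1}].
\]
This is a symplectic isotopy, defined near the zero section, which starts at the
identity and preserves the zero section. The closed form dual to its generating
vector field pulls back to zero on $L$. Hence $\Theta_t$ is generated by
functions which vanish on $L$. These functions are $O(1/u)$ on $\Theta_t(N^u)$.
Since $\Psi_{t_{j+1}}=\Psi_{t_j}\tau_{\zeta_j}\Theta_{t_{j+1}}$ near $L$,
inequality \eqref{eq:cutoff} gives
\[
d_H\bigl(\Psi_{t_j}(\tau_{\zeta_j}N^u),\,\Psi_{t_{j+1}}(N^u)\bigr)\leq C/u .
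\]
Summing over $j$, we obtain $d_H(N_0,N_1)\leq\eps/2+C/u$, which is less than
$\eps$ for large $u$. \qed

\section{Gromov width and the proof of Theorem \ref{thm:B}}\label{sec:width}

From now on, $L$ is a surface. We first show that a local modification makes $L$
displaceable by a \emph{Lagrangian} isotopy. The idea is to let necks absorb its
intersections with a push-off.

\begin{lem}\label{lem:absorb}
If $\chi(L)$ is even, there is a modification $L'\subset T^*L$ of the zero
section over $D$ which is Lagrangian isotopic in $T^*L$ to a Lagrangian disjoint
from $L'$.
\end{lem}

\begin{proof}
Choose a Morse function $f$ whose critical points all lie in $D$. Their number
is even. We will modify $\Lambda=\gr(-df)$ over a compact subset of $D$ so that
it misses the zero section.

Group the critical points in pairs, and enclose the pairs in disjoint discs in
$D$. Over each disc, place a copy of the torus $T$ of Lemma~\ref{lem:knot} which
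meets the zero section exactly in the given pair. This can be done by the
cotangent lift of a diffeomorphism from $\R^2$ to the disc.

Take canonical coordinates centered at a critical point. Both $\Lambda$ and the
torus through that point are transverse to $\{p=0\}$. Near the origin they are
therefore sheets
\[
\{q=\nabla h_+(p)\}\quad\text{and}\quad\{q=\nabla h_-(p)\},
\qquad h_\pm(0)=0,\quad \nabla h_\pm(0)=0 .
\]
Using a cut-off in a small neighborhood of $p=0$, change $h_\pm$ so that it
equals $\pm|p|^2/2$ near $0$. The new sheets still meet $\{p=0\}$ only at the
origin, and near the origin they are the planes $q=\pm p$. Replace these planes
near the origin by the neck \eqref{eq:neck}.

Doing this at every critical point gives a closed connected immersed Lagrangian
which misses the zero section. It equals $\Lambda$ outside a compact subset of
$T^*D$. A small perturbation in $T^*D$ makes all its self-intersections
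transverse double points. Resolve them by small surgeries, and then translate by
$df$. The result is a modification $L'$ of the zero section over $D$ with
$L'\cap\gr(df)=\emptyset$.

For small $s>0$, the Lagrangian $\tau_{df}\sigma_s(L')$ lies close to $\gr(df)$,
so it misses $L'$. It is Lagrangian isotopic to $L'$.
\end{proof}

Next we use periods to convert the Liouville flow into a Hamiltonian isotopy.

\begin{lem}\label{lem:width}
Let $(M,d\lambda_M)$ be a Liouville manifold and $\Psi\colon W_r\to M$ a
symplectic embedding. Put $a=[\Psi^*\lambda_M-\lambda]\in H^1(L;\R)$. If $N$ is
a modification of the zero section over $D$ for which $a$ is a period relative
to $\emptyset$, then $w_G(\Psi(N^u))=\infty$ for all large $u$.
\end{lem}

\begin{proof}
Let $\varphi^t$ be the Liouville flow of $M$. For $R\geq1$, the map
\[
\Psi_R=\varphi^{\log R}\circ\Psi\circ\sigma_{1/R}\colon W_{Rr}\to M
\]
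is a symplectic embedding, and $[\Psi_R^*\lambda_M-\lambda]=Ra$.

Represent $a$ by a closed form $\alpha$. Since $-a$ is a period of $N$,
rescaling shows that the following hold for large $u$:
\begin{itemize}
\item $\tau_{-t\alpha}(N^u)\subset W_r$ for $0\leq t\leq1/u$;
\item $\tau_{-\alpha/u}(N^u)$ is Hamiltonian isotopic to $N^u$ by an isotopy
supported in $W_r$.
\end{itemize}
Fix such a $u$. Along the isotopy
\[
t\longmapsto\Psi_{R+t}\circ\tau_{-t\alpha}|_{N^u},\qquad 0\leq t\leq1/u,
\]
the pull-back of $\lambda_M$ has the constant class $[\lambda|_{N^u}]+R\pi^*a$.
So this isotopy is exact. Together with the second item, it shows that
$\Psi_R(N^u)$ is Hamiltonian isotopic to $\Psi_{R+1/u}(N^u)$. By induction,
$\Psi(N^u)$ is Hamiltonian isotopic to $\Psi_R(N^u)$ for arbitrarily large $R$.

Choose a relative ball $e$ for the zero section, of some capacity $c_0>0$, in
$W_r\cap\pi^{-1}(L\setminus\bar D)$. Then
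$z\mapsto\sigma_R(e(z/\sqrt R))$ is a symplectic embedding of the ball of
capacity $Rc_0$ into $W_{Rr}\cap\pi^{-1}(L\setminus\bar D)$. In this region
$N^u$ is the zero section, so we obtain a relative ball for $N^u$. Applying
$\Psi_R$ gives $w_G(\Psi_R(N^u))\geq Rc_0$. The width is invariant under
Hamiltonian isotopy, and the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:B}.}
(1) Choose a relative ball for $L$ of capacity greater than $c$. It misses some
point of $L$. Isotopies of $L$ extend to Hamiltonian isotopies of $M$ preserving
$L$, so we may assume that this point lies in $U$. Shrink $U$ so that it misses
the ball. Every modification of $L$ in $U$ now has width greater than $c$.

Apply Lemma~\ref{lem:absorb} to a disc $D$ with $\bar D\subset L\cap U$. After
scaling the fibers, the resulting isotopy fits into a Weinstein neighborhood of
$L$. We get a modification $L_0$ of $L$ in $U$, and a Lagrangian $L_1$ which is
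Lagrangian isotopic to $L_0$ and disjoint from it.

Choose open sets $U_0\subset U$ and $U_1$, meeting $L_0$ and $L_1$ respectively,
such that $L_0\cup U_0$ and $L_1\cup U_1$ are disjoint. Theorem~\ref{thm:A}
gives disjoint modifications $N_0$ and $N_1$ with $d_H(N_0,N_1)<\eps$. Thus
$N_0$ is a modification of $L$ in $U$ with $E(N_0)<\eps$ and $w_G(N_0)>c$.

(2) The first assertion follows from Proposition~\ref{prop:periods} and
Lemma~\ref{lem:width}, applied to a Weinstein neighborhood of $L$ and a disc $D$
with $\bar D\subset L\cap U$.

If $\chi(L)$ is even, we repeat the proof of (1) with one addition. In Step 3 of
the proof of Theorem~\ref{thm:A}, we also require that
$[\Psi_0^*\lambda_M-\lambda]$ be a period relative to $\emptyset$.
Proposition~\ref{prop:periods} allows this, at the cost of more rings. For large
$u$, the Lagrangian $N_0=\Psi_0(N^u)$ satisfies $E(N_0)<\eps$ as before, and it
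has infinite width by Lemma~\ref{lem:width}. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{cor:flux}.}
Let $L$ be a Lagrangian torus in a Darboux ball of $M$, with a Weinstein
neighborhood $\Psi\colon W_r\to M$ inside that ball. Let $\xi$ be a closed form
on $L$ which is not exact. By Proposition~\ref{prop:periods}, there is a
modification $N$ of the zero section over a disc $D$ for which $[\xi]$ and
$\sqrt2\,[\xi]$ are periods relative to $\emptyset$. For a large fixed $u$, put
\[
N_t=\Psi\bigl(\sigma_{1/u}\tau_{t\xi}(N)\bigr),\qquad |t|\leq3 .
\]

Take Hamiltonian isotopies realizing the periods $[\xi]$ and $-\sqrt2\,[\xi]$,
and conjugate them by $\sigma_{1/u}\tau_{t\xi}$. If $u$ is large, the conjugates
are supported in $W_r$ for all $t\in(-\sqrt2,1]$. For these $t$, the surface
$N_t$ is therefore Hamiltonian isotopic to $N_{t+1}$ and to $N_{t-\sqrt2}$. The
map of $(-\sqrt2,1]$ which adds $1$ when $t\leq0$ and subtracts $\sqrt2$ when
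$t>0$ is an irrational rotation. Hence $N_t$ lies in the Hamiltonian orbit of
$N_0$ for a dense set of $t$ in this interval.

On the other hand, choose a loop in $L\setminus\bar D$ over which $\xi$ has
non-zero integral. Its lift to $N_t$ bounds a disc in the Darboux ball, whose
area is a non-constant affine function of $t$. If $N_t$ is Hamiltonian isotopic
to $N_0$, this area belongs to the countable group $\omega(H_2(M,N_0;\Z))$. So
only countably many $N_t$ lie in the orbit, and the orbit is not closed. \qed

\end{document}
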